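\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\theenumi}{\alph{enumi}}
\numberwithin{equation}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\w}{{\mathbf w}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\q}{{\mathfrak q}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\upto}{,\ldots,}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\wdim}{\operatorname{wdim}}
\newcommand{\dimv}{\dim_{\mathrm v}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
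\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Weak dimension and independent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kemper and Trung characterized the Krull dimension of a Noetherian ring as the supremum of the lengths of weighted independent sequences. We prove that for a stably coherent ring of finite weak dimension, this supremum is the weak dimension. The proof rests on a finiteness theorem: over a domain of this kind, every finitely generated torsion-free algebra is finitely presented. The same method gives the Brian\c{c}on--Skoda theorem for these rings, with the optimal exponent and in every characteristic. Neither hypothesis can be omitted from the bound on the lengths. In particular, there is a coherent factorial local ring of Krull dimension and weak dimension two which has independent sequences of every length.
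\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a commutative ring with identity, and let $\w = w_1,w_2,\ldots$ be a sequence of positive integers. Give the variable $x_i$ the degree $w_i$, and write $\ini_\w(f)$ for the homogeneous part of least degree of a polynomial $f$. Elements $a_1 \upto a_s \in R$ form a {\em weighted independent sequence} if no $f \in R[x_1 \upto x_s]$ vanishing at $a_1 \upto a_s$ has a unit among the coefficients of $\ini_\w(f)$. For a local ring and $\w = 1,1,\ldots$, this is analytic independence. Kemper and Trung \cite[Theorem 1.8]{KT} showed that for Noetherian $R$, the supremum of the lengths of such sequences is $\dim R$. From this they deduced the same statement for every monomial order. Our purpose is to find out what remains of this theory without the ascending chain condition.

For the lexicographic order no hypothesis is needed, by Lombardi \cite{Lombardi}. Kemper and Yengui \cite{KY} found that graded rational monomial orders measure the valuative dimension $\dimv R$. They also observed that weighted independent sequences measure neither of the two dimensions: a valuation ring of dimension two has no such sequence of length two. The usual substitutes for the Noetherian property have recently been shown to be inadequate. Tran, Vo and Nguyen constructed factorial rings with $\dim R < \dimv R$, which settled a conjecture of Bouvier \cite{TVN1}. They also constructed a one-dimensional coherent domain whose integral closure is not Pr\"ufer, which answered a question of Vasconcelos \cite{TVN2}.

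We give a positive answer for the non-Noetherian counterpart of regular rings. A ring $R$ is {\em stably coherent} if all polynomial rings over $R$ in finitely many variables are coherent. Its {\em weak dimension} $\wdim R$ is the supremum of the flat dimensions of its modules. Stably coherent rings of finite weak dimension include regular Noetherian rings of finite dimension, valuation rings, smooth algebras over valuation rings, and coherent rings of global dimension two \cite{Glaz}, \cite{GV}. We prove in Theorem~\ref{main} that for every ring of this class and every $\w$,
\[
\wdim R = \max\{s \mid R \text{ has a weighted independent sequence of length } s\}.
\]
Since $\wdim R \le \dim R$, the bound of Kemper and Trung holds for these rings. The formula also explains the example of Kemper and Yengui, because a valuation ring has weak dimension at most one.

The difficulty is that the relations among $a_1 \upto a_s$ are obtained by saturating an ideal, and coherence gives no control over saturations. We show that the saturations in question are nevertheless finitely generated. This leads to Theorem~\ref{finite}: {\em over a stably coherent domain of finite weak dimension, every finitely generated torsion-free algebra is finitely presented.} In particular, all blow-ups of finitely generated ideals are finitely presented. For valuation rings this is a theorem of Nagata \cite{Nagata}, and Raynaud and Gruson \cite{RG} proved it for flat algebras over any domain. In weak dimension greater than one, torsion-free algebras need not be flat, and their methods do not apply.

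Our tool is a trace built from Atiyah classes. Such traces are classical in the theory of residues and fundamental classes \cite{AL}, \cite{BF}, \cite{SS}. The point here is that the identity $\tr(\psi\varphi) = \tr(\varphi\psi)$ can replace the ascending chain condition. The same trace yields the Brian\c{c}on--Skoda theorem: if $R$ is stably coherent and $1 \le d = \wdim R < \infty$, then
\[
\overline{I^{d+k-1}} \subseteq I^k
\]
for all ideals $I$ and all $k \ge 1$ (Theorem~\ref{BS}). For Noetherian rings this is due to Lipman and Sathaye \cite{LS}, whose use of a Jacobian on the extended Rees algebra we follow. No approximation by Noetherian rings enters these proofs.

Both hypotheses are needed for the bound on the lengths. Soublin \cite{Soublin} and Alfonsi \cite{Alfonsi} showed that coherent rings of weak dimension two need not be stably coherent. We construct a coherent factorial local ring with $\dim R = \wdim R = 2$ which has weighted independent sequences of every length (Theorem~\ref{UFD}). Thus the phenomena of \cite{TVN1} and \cite{TVN2} occur even in a ring which is at once factorial, coherent and of finite weak dimension. We also construct a stably coherent local domain of dimension one with a weighted independent sequence of length two (Theorem~\ref{dimone}).

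For monomial orders our result is weaker than that of \cite{KT}. If $R$ is stably coherent of finite weak dimension and $\dim R = e$, we bound the lengths of independent sequences for all rational monomial orders by $e(e+1)/2$ (Corollary~\ref{orders}). We do not know whether $e$ itself is a bound.

Section 1 contains the finiteness theorem. We apply it to independent sequences in Section 2 and to integral closures in Section 3. The two examples occupy Sections 4 and 5.

\section{Finite presentation of torsion-free algebras}

The goal of this section is the finiteness theorem. We first construct the trace and then use it to control saturations.

We use the following standard facts, for which we refer to \cite{Glaz}. Over a coherent ring, finitely generated submodules of finitely presented modules are finitely presented. If the weak dimension is finite as well, every finitely presented module has a finite resolution by finitely generated projective modules, and the localizations at primes are domains. Over a coherent local ring, finitely presented modules have minimal free resolutions. The weak dimension is then the supremum of their lengths, and it equals the flat dimension of the residue field. The class of stably coherent rings of finite weak dimension is closed under localization and under adjoining finitely many variables.

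Let $S$ be a coherent ring of finite weak dimension, and let $\delta$ be a derivation of $S$. Given a finitely presented module $M$, choose a resolution $(P,\partial)$ by finitely generated free modules with fixed bases, and apply $\delta$ to the entries of the matrices $\partial$. From $\partial^2 = 0$ we get $\delta(\partial)\partial + \partial\delta(\partial) = 0$. So $\delta(\partial)$ defines a class
\[
\alpha_\delta(M) \in \Ext^1_S(M,M),
\]
the {\em Atiyah class}. For a chain map $\varphi\colon (P,\partial) \to (P',\partial')$ we have
\[
\delta(\partial')\varphi - \varphi\delta(\partial) = \delta(\varphi)\partial - \partial'\delta(\varphi).
\]
Hence the class does not depend on the resolution and commutes with homomorphisms.

Now fix elements $f_1 \upto f_n \in S$ and derivations $\delta_1 \upto \delta_n$ of $S$. Put
\[
\bb = (f_1 \upto f_n), \qquad \Delta = \det(\delta_i f_j), \qquad
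\alpha(M) = \alpha_{\delta_1}(M) \cdots \alpha_{\delta_n}(M) \in \Ext^n_S(M,M),
\]
and let $K$ be the Koszul complex of $f_1 \upto f_n$.

Suppose that $\bb M = 0$, and let $\varphi \in \End_S(M)$. The complex $\RHom_S(M,M)$ has no cohomology in negative degrees. So the map $S/\bb \to \End_S(M)$, $1 \mapsto \varphi$, comes from a unique morphism $S/\bb \to \RHom_S(M,M)$ in the derived category. As $M$ has a finite projective resolution, there is a trace $\RHom_S(M,M) \to S$. We form the composite
\begin{equation} \label{deftrace}
K \longrightarrow S/\bb \overset{\varphi}{\longrightarrow} \RHom_S(M,M)
\overset{\alpha(M)}{\longrightarrow} \RHom_S(M,M)[n] \overset{\tr}{\longrightarrow} S[n].
\end{equation}
It is an element of $H^n(\Hom_S(K,S)) = S/\bb$, which we denote by $\tau_M(\varphi)$. The map $\tau_M\colon \End_S(M) \to S/\bb$ is $S$-linear, and its formation commutes with localization.

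\begin{lemma} \label{trace}
Let $M$ and $N$ be finitely presented $S$-modules annihilated by $\bb$.
\begin{enumerate}
\item For homomorphisms $\varphi\colon M \to N$ and $\psi\colon N \to M$, we have $\tau_M(\psi\varphi) = \tau_N(\varphi\psi)$.
\item If $K$ is a resolution of $S/\bb$, then $\tau_{S/\bb}(1) = \pm\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) As above, $\psi$ determines a morphism $S/\bb \to \RHom_S(N,M)$. Composing it with $\theta \mapsto \theta\varphi$ and with $\theta \mapsto \varphi\theta$ gives, by uniqueness, the morphisms attached to $\psi\varphi$ and $\varphi\psi$. It remains to compare the two morphisms $\RHom_S(N,M) \to S[n]$ given by
\[
\theta \mapsto \tr\big(\alpha(M)\theta\varphi\big) \quad\text{and}\quad \theta \mapsto \tr\big(\alpha(N)\varphi\theta\big).
\]
They agree because the trace is invariant under cyclic permutations and $\varphi\alpha(M) = \alpha(N)\varphi$.

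(b) Let $e_1 \upto e_n$ be the basis of $K_1$. The differential $\partial$ of $K$ is contraction with $(f_1 \upto f_n)$, so $\delta_i(\partial)$ is contraction with $(\delta_i f_1 \upto \delta_i f_n)$. The product of these $n$ contractions sends $e = e_1 \wedge \cdots \wedge e_n$ to $\pm\Delta$. The morphism attached to $\varphi = 1$ is represented by the chain map $K \to \Hom_S(K,K)$ given by left multiplication. Multiplication by $e$, followed by the $n$ contractions, is $\pm\Delta$ on $K_0 = S$ and zero on all other $K_j$. Its trace is $\pm\Delta$.
\end{proof}

The next statement takes the place of the ascending chain condition.

\begin{prop} \label{saturation}
Let $b \in S$ be such that, over $S[b^{-1}]$, the element $\Delta$ is invertible and $K$ is a resolution of $S/\bb$. Then the ideal $\bb : b^\infty = \bigcup_j (\bb : b^j)$ is finitely generated.
\end{prop}

\begin{proof}
By coherence, the modules $M_j = S/(\bb : b^j)$ are finitely presented. Let $\varphi\colon M_j \to M_{j+1}$ be the projection and let $\psi\colon M_{j+1} \to M_j$ be induced by multiplication by $b$. Both composites are multiplication by $b$. So Lemma~\ref{trace}(a) gives $\tau_{M_j}(b) = \tau_{M_{j+1}}(b)$. With $\gamma = \tau_{M_0}(1) \in S/\bb$, it follows that
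\[
b\gamma = \tau_{M_j}(b) \quad \text{for all } j \ge 0.
\]
The right side is annihilated by $\bb : b^j$, since $\tau_{M_j}$ is linear. Therefore $\bb : b^\infty$ annihilates $b\gamma$.

By Lemma~\ref{trace}(b), $\gamma$ becomes invertible when $b$ is inverted. Hence $\gamma$ divides some power $b^l$ in $S/\bb$. We conclude that $\bb : b^\infty = \bb : b^{l+1}$, which is finitely generated by coherence.
\end{proof}

We shall apply this to a polynomial ring $S = R[T_1 \upto T_N]$, with $\delta_i$ the derivative with respect to $T_i$ for $i \le n$. In this case $K$ is automatically a resolution over $S[\Delta^{-1}]$. Indeed, the map $R[Y_1 \upto Y_n, T_{n+1} \upto T_N] \to S[\Delta^{-1}]$, $Y_i \mapsto f_i$, is \'etale and hence flat. For the same reason, $(S/\bb)[\Delta^{-1}]$ is flat over $R$.

\begin{theorem} \label{finite}
Let $R$ be a stably coherent domain of finite weak dimension, and let $S = R[T_1 \upto T_N]$.
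\begin{enumerate}
\item Every finitely generated $S$-module which is torsion-free over $R$ is finitely presented.
\item Every finitely generated $R$-algebra which is torsion-free over $R$ is finitely presented, and hence stably coherent.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to prove (a). Let $L$ be the field of fractions of $R$. We first show that every prime $Q$ of $S$ with $Q \cap R = 0$ is finitely generated. Let $L'$ be the field of fractions of $S/Q$.

Assume that $L'$ is separable over $L$. By the Jacobian criterion, after renumbering the variables, there are $f_1 \upto f_n \in Q$ which generate $QS_Q$ and for which $\Delta \notin Q$. Since $L[T]$ is Noetherian, there is $h \in S \setminus Q$ with $hQ \subseteq \bb L[T]$. Put $b = h\Delta$. The image of $Q$ in $(S/\bb)[b^{-1}]$ consists of $R$-torsion elements. It is zero because this ring is flat over $R$. Thus $Q = \bb : b^\infty$, and Proposition~\ref{saturation} applies.

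Now let $L'$ be arbitrary, of characteristic $p > 0$. Choose a transcendence basis $t$ of $L'$ over $L$. For a large power $q$ of $p$, the field $L \cdot L'^q$ lies in the separable closure of $L(t)$ in $L'$, so it is separable over $L$. Let $B$ be the image of $S' = R[T_1^q \upto T_N^q]$ in $S/Q$. By the previous case, $B$ is finitely presented over $S'$. The finitely generated torsion-free $B$-module $S/Q$ embeds in a free $B$-module of finite rank. Hence it is finitely presented over $S'$. As $S$ is a finitely generated $S'$-module, so is $Q$.

Finally, let $M$ be as in (a), so that $M \subseteq M \otimes_R L$. Choose a finite filtration of the $L[T]$-module $M \otimes_R L$ with quotients of the form $L[T]/QL[T]$, where $Q$ is a prime as above. We use induction on its length. Let $M'$ be the intersection of $M$ with the last proper member of the filtration. Then $M/M'$ is a finitely generated $S$-submodule of some $(S/Q) \otimes_R L$. After clearing denominators it embeds in $S/Q$, so it is finitely presented. Therefore $M'$ is finitely generated. By induction $M'$ is finitely presented, and then so is $M$.
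\end{proof}

\begin{remark*}
Statement (a), applied to ideals, implies that $S$ is coherent. So among domains of finite weak dimension, the validity of (a) for all $N$ characterizes the stably coherent ones.
\end{remark*}

\section{Weighted independent sequences}

We now show that weighted independent sequences measure the weak dimension. The upper bound comes from the following inequality for the dimension of a fiber. For $d = 1$ it is the familiar inequality for algebras over a valuation ring.

\begin{prop} \label{fiber}
Let $(R,\m)$ be a stably coherent local ring with $1 \le d = \wdim R < \infty$. Let $A \supseteq R$ be a domain which is finitely generated over $R$, of transcendence degree $t$. Then
\[
\dim A/\m A \le t + d - 1.
\]
\end{prop}

\begin{proof}
Write $A = S/Q$ with $S = R[T_1 \upto T_N]$. We may assume that $\m A \ne A$. Put $e = \dim A/\m A$, and choose a prime $\q \supseteq Q + \m S$ with $\dim S/\q = e$. The ring $S_\q/\m S_\q$ is regular of dimension $N - e$, and it has flat dimension at most $d$ over $S_\q$. Hence the residue field of $S_\q$ has flat dimension at most $d + N - e$, that is,
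\[
\wdim S_\q \le d + N - e.
\]

By Theorem~\ref{finite}, the $S_\q$-module $A_\q$ is finitely presented. Its localization at $Q$ is the residue field of $S_Q$, a regular Noetherian local ring of dimension $N - t$. So $\pd A_\q \ge N - t$. Choose $0 \ne a \in \m$. The mapping cone of multiplication by $a$ on the minimal resolution of $A_\q$ is the minimal resolution of $A_\q/aA_\q$. This gives $N - t + 1 \le \wdim S_\q$, and the assertion follows.
\end{proof}

For the lower bound we need only coherence. Given a proper finitely generated ideal $I$ of a local ring $(R,\m)$, we write $F(I) = \bigoplus_{n \ge 0} I^n/\m I^n$.

\begin{lemma} \label{lower}
Let $(R,\m)$ be a coherent local ring with $1 \le d = \wdim R < \infty$. Then there is a finitely generated ideal $I \subseteq \m$ with $\dim F(I) \ge d$. Moreover, $d \le \dim R$.
\end{lemma}

\begin{proof}
Let $P$ be a minimal free resolution of length $d$ of a finitely presented module $M$. Let $I$ be generated by the entries of $P_d \to P_{d-1}$. Consider elements $b_1 \upto b_l \in \m$ which generate an ideal containing a power of $I$. Let $K$ be their Koszul complex, and let $j$ be maximal with $H_j(K) \ne 0$. Then $H_j(K)$ contains a nonzero element annihilated by $I$. Hence
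\[
H_{d+j}(P \otimes K) = \ker\big(P_d \otimes H_j(K) \to P_{d-1} \otimes H_j(K)\big) \ne 0.
\]
Since $P \otimes K$ has the same homology as $M \otimes K$, we get $d + j \le l$.

Put $l = \dim F(I)$, and lift a homogeneous system of parameters of $F(I)$, all of the same degree, to elements $b_1 \upto b_l$. By Nakayama's lemma they generate an ideal containing a power of $I$. Thus $l \ge d$.

If instead we take generators of $I$ for the $b_i$, the inequality $d + j \le l$ says that the Koszul grade of $I$ is at least $d$. The Koszul grade of a proper finitely generated ideal is at most $\dim R$, because it is the first degree in which \v{C}ech cohomology is nonzero, and \v{C}ech cohomology vanishes above $\dim R$ \cite[Section 2]{HM}.
\end{proof}

A sequence is weighted independent in $R$ if and only if it is weighted independent in $R_P$ for some prime $P$. This is \cite[Proposition 1.3]{KT}, whose proof does not use the Noetherian hypothesis. We arrive at our main result.

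\begin{theorem} \label{main}
Let $R$ be a stably coherent ring of finite weak dimension, $\w$ a weight sequence, and $s$ a positive integer.
\begin{enumerate}
\item If $s \le \wdim R$, then $R$ has a weighted independent sequence of length $s$ with respect to $\w$.
\item If $s > \wdim R$, and in particular if $s > \dim R$, then $R$ has no such sequence.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\wdim R = \max_P \wdim R_P$, and multiplying the members of a sequence by units does not affect independence. So we may assume that $(R,\m)$ is a local domain. Lemma~\ref{lower} shows that $\wdim R \le \dim R$.

(a) Take $I$ as in Lemma~\ref{lower}. Among its generators there are $c_1 \upto c_s$ whose classes in $F(I)$ are algebraically independent over $R/\m$. Let $f$ vanish at $c_1^{w_1} \upto c_s^{w_s}$, and let $e$ be the weighted degree of $\ini_\w(f)$. Then
\[
\ini_\w(f)(c_1^{w_1} \upto c_s^{w_s}) \in I^{e+1} \subseteq \m I^e.
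\]
Reading this in $F(I)$, we see that all coefficients of $\ini_\w(f)$ lie in $\m$.

(b) Let $a_1 \upto a_s$ be weighted independent. Then the $a_i$ are nonzero nonunits, so $R$ is not a field. The domain $A = R[a_1t^{w_1} \upto a_st^{w_s}] \subseteq R[t]$ has transcendence degree one over $R$. The kernel of $R[x_1 \upto x_s] \to A$ is generated by the weighted homogeneous polynomials vanishing at $a_1 \upto a_s$. Their coefficients lie in $\m$. Hence $A/\m A$ is a polynomial ring in $s$ variables, and Proposition~\ref{fiber} gives $s \le \wdim R$.
\end{proof}

A monomial order is called {\em rational} if it can be defined by a matrix with rational entries. By \cite[Theorem 6]{KY}, sequences that are independent with respect to such an order have length at most $\dimv R$.

\begin{cor} \label{orders}
Let $R$ be a stably coherent ring with $\wdim R = d < \infty$ and $\dim R = e < \infty$. Then
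\[
\dimv R \le \sum_{i=1}^{e} \min\{i,d\} \le \frac{e(e+1)}{2}.
\]
The same bound holds for the length of a sequence that is independent with respect to a rational monomial order.
\end{cor}

\begin{proof}
We may assume that $R$ is a local domain. Then $\dimv R$ is the supremum of the dimensions of the finitely generated $R$-subalgebras $A$ of its field of fractions. A chain of nonzero primes of $A$ contracts to a chain $P_1 \subsetneq \cdots \subsetneq P_j$ of nonzero primes of $R$, and $\dim R_{P_i} \le e - j + i$. By Proposition~\ref{fiber} and Lemma~\ref{lower}, at most $\wdim R_{P_i} \le \min\{e-j+i,d\}$ members of the chain lie over $P_i$. Summing over $i$ gives the bound.
\end{proof}

\section{Integral closures of powers}

The trace of Section 1 also produces relations of bounded degree. To obtain the optimal exponent we need an identity between Atiyah classes.

Let $R$ be a stably coherent ring of finite weak dimension. Grade $S = R[u,T_1 \upto T_n]$ by $\deg u = -1$ and $\deg T_i = 1$. Let $\delta_0,\delta_1 \upto \delta_n$ be the derivatives with respect to $u,T_1 \upto T_n$.

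\begin{lemma} \label{euler}
Let $M$ be a finitely presented graded $S$-module and $\alpha_i = \alpha_{\delta_i}(M)$. Then
\[
T_1\,\alpha_1\alpha_2 \cdots \alpha_n = u\,\alpha_0\alpha_2 \cdots \alpha_n.
\]
\end{lemma}

\begin{proof}
Let $(P,\partial)$ be a graded free resolution with homogeneous bases. The derivation $\sum_{i \ge 1} T_i\delta_i - u\delta_0$ multiplies a homogeneous element by its degree. So it takes $\partial$ to the commutator of $\partial$ with the diagonal matrix of the degrees of the basis elements. This is a coboundary, and therefore
\begin{equation} \label{eqeuler}
T_1\alpha_1 + \cdots + T_n\alpha_n = u\alpha_0.
\end{equation}
Let $\delta_i^{(2)}$ be the operator which takes the coefficient of $\varepsilon^2$ after the substitution $T_i \mapsto T_i + \varepsilon$. Applying $\delta_i\delta_j$ and $\delta_i^{(2)}$ to $\partial^2 = 0$ shows that
\[
\delta_i(\partial)\delta_j(\partial) + \delta_j(\partial)\delta_i(\partial) \quad\text{and}\quad \delta_i(\partial)\delta_i(\partial)
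\]
are, up to sign, the coboundaries of $\delta_i\delta_j(\partial)$ and $\delta_i^{(2)}(\partial)$. Hence $\alpha_i\alpha_j = -\alpha_j\alpha_i$ and $\alpha_i^2 = 0$ for $i,j \ge 1$. Now multiply \eqref{eqeuler} on the right by $\alpha_2 \cdots \alpha_n$.
\end{proof}

\begin{theorem} \label{BS}
Let $R$ be a stably coherent ring with $\wdim R = d < \infty$, let $I$ be an ideal of $R$, and let $k \ge 1$.
\begin{enumerate}
\item If $I$ is generated by $n \ge 1$ elements, then $\overline{I^{n+k-1}} \subseteq I^k$.
\item If $d \ge 1$, then $\overline{I^{d+k-1}} \subseteq I^k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Let $I = (a_1 \upto a_n)$, $f_i = a_i - uT_i$ and $\bb = (f_1 \upto f_n) \subseteq S$. For the derivations $\delta_1 \upto \delta_n$ we have $\Delta = \pm u^n$. By Proposition~\ref{saturation}, the extended Rees algebra
\[
B = S/(\bb : u^\infty) = R[u,Iu^{-1}] \subseteq R[u,u^{-1}]
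\]
is a finitely presented $S$-module.

Let $c \in \overline{I^{n+k-1}}$. Then $\varphi = cu^{-(n+k-1)}$ is homogeneous and integral over $B$. So $M = B[\varphi]$ is a finitely generated graded $S$-module. Multiplication by a power of $u$ embeds it in $B$, so it is finitely presented. We regard $\varphi$ as an endomorphism of $M$.

Let $\tau$ and $\tau'$ be the maps $\End_S(M) \to S/\bb$ defined by \eqref{deftrace} for the derivations $\delta_1,\delta_2 \upto \delta_n$ and $\delta_0,\delta_2 \upto \delta_n$, respectively. Lemma~\ref{euler} gives $T_1\tau(\varphi) = u\tau'(\varphi)$. Since $T_1$ is a nonzerodivisor on $S/(\bb,u) = (R/I)[T_1 \upto T_n]$, it follows that $\tau(\varphi) = u\psi$ for some $\psi \in S/\bb$.

After inverting $u$, both $M$ and $S/\bb$ become $R[u,u^{-1}]$. There $\tau(\varphi) = \pm u^n\varphi$ by Lemma~\ref{trace}(b). Hence $cu^{-k} = u^{n-1}\varphi$ is the image of $\pm\psi$, and lies in $B$. This means $c \in I^k$.

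(b) An integral equation involves only finitely many elements of $I$. So we may assume that $I$ is finitely generated, that $(R,\m)$ is local, and that $0 \ne I \subseteq \m$. Passing to the faithfully flat extension $R[x]_{\m R[x]}$ does not increase the weak dimension, so we may also assume that $R/\m$ is infinite. Proposition~\ref{fiber}, applied to the Rees algebra of $I$, gives $\dim F(I) \le d$. By Noether normalization and Nakayama's lemma, $I$ has a reduction $J$ generated by $d$ elements. Then $\overline{I^{d+k-1}} = \overline{J^{d+k-1}} \subseteq J^k \subseteq I^k$ by (a).
\end{proof}

The exponent cannot be lowered, as is well known for regular Noetherian local rings.

\section{A coherent factorial ring of dimension two}

In this section we show that stable coherence cannot be weakened to coherence in Theorem~\ref{main}, even for factorial rings of dimension two. We build a graded ring over which the kernel of every homogeneous matrix is free. The model is the homogeneous coordinate ring of the Fargues--Fontaine curve \cite{FF}. The elementary steps resemble the forcing algebras which Brenner \cite{Brenner} studied by means of slopes, and the reduction to rank two recalls \cite{RT}. No result from these works is needed.

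By a {\em graded factorial ring} we mean a countable factorial ring $R = \bigoplus_{e \in \QQ_{\ge 0}} R_e$ in which $R_0$ is a field of characteristic zero. A graded extension $R \subseteq R'$ of such rings is {\em admissible} if every prime element of $R$ is prime in $R'$ and the map $R \otimes_{R_0} R'_0 \to R'$ is injective. Nonassociated primes then remain nonassociated. Composites of admissible extensions are admissible. The union of an ascending sequence of admissible extensions is a graded factorial ring, admissible over each member.

Let $F$ be the localization of $R$ at all nonzero homogeneous elements. Every graded $F$-module is free. The letter $p$ will run through the homogeneous prime elements of $R$, up to units. Let $O_p \subseteq F$ be the localization of $R$ at the homogeneous elements not divisible by $p$. This is a graded discrete valuation ring, and $R = \bigcap_p O_p$.

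A {\em lattice} $N$ consists of a graded $F$-module $E$ of finite positive rank together with $O_p$-submodules $N_p \subseteq E$. Each $N_p$ is to be spanned by a homogeneous basis of $E$, and one basis must serve for almost all $p$. The {\em elements} of $N$ are those of $\bigcap_p N_p$. We call $N$ {\em free} if one basis serves for all $p$. Duals, symmetric and exterior powers, and the lattices induced on graded submodules and quotients of $E$ are formed prime by prime. A lattice extends to any admissible extension; at a new prime we take the span of $E$.

A homogeneous vector of $E$ is {\em primitive} if it is part of a basis of every $N_p$. Since $R$ is factorial, every nonzero homogeneous element of $N$ is an $R$-multiple of a primitive one. So a lattice of rank one is free, and we define its {\em degree} as the degree of a generator. For $N$ of rank $r$ we put $\deg N = \deg \bigwedge^r N$. A {\em flag} of $N$ is a filtration of $E$ by graded submodules with quotients of rank one. If these quotient lattices have degrees $d_1 \upto d_r$, then $\deg N = \sum d_i$, and every nonzero homogeneous element of $N$ has degree at least $\min d_i$.

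A {\em problem} over $R$ consists of a lattice $N$, a number $e \in \QQ$, and vectors $u_p \in E$ of degree $e$, almost all zero. A {\em solution} is a nonzero $v \in E$ of degree $e$ such that $v - u_p \in N_p$ for all $p$. Over an admissible extension we put $u_p = 0$ at the new primes. A solution remains a solution over every admissible extension.

\begin{lemma} \label{adjoin}
A problem has a solution over some admissible extension in each of the following cases.
\begin{enumerate}
\item For every $\varepsilon > 0$, the lattice $N$ has a flag with all degrees at most $e + \varepsilon$.
\item All $u_p$ are zero, $N$ has rank two and degree $2a$, every nonzero homogeneous element of $N$ has degree at least $a$, and $e > a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a homogeneous basis $v_1 \upto v_r$ of $E$ and variables $T_j$ of degree $e - \deg v_j$. Put $T = \sum T_jv_j$. Let $A_p \subseteq F[T_1 \upto T_r]$ be the polynomial ring over $O_p$ in the coordinates of $T - u_p$ with respect to a homogeneous basis of $N_p$. Put $A = \bigcap_p A_p$.

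Each $A_p$ defines a Gauss extension of the $p$-adic valuation. Every nonzero polynomial is a product of integer powers of finitely many $p$ and a polynomial which has value zero for all $p$. Since $F[T_1 \upto T_r]$ is factorial, Gauss's lemma shows that $A$ is a $\QQ$-graded factorial ring in which the prime elements of $R$ stay prime. We will show:
\begin{equation} \label{claim}
A_g = 0 \text{ for } g < 0, \quad\text{and}\quad R \otimes_{R_0} A_0 \to A \text{ is injective.}
\end{equation}
Then $(A_0 \setminus \{0\})^{-1}A$ is an admissible extension of $R$, over which $T$ is a solution.

(a) The elements of $A$ of degree at most $n$ in the variables $T_j$ are the elements of a lattice $A^{\le n}$. It has a filtration with quotients $\Sym^i(N^*)$, $i \le n$, whose degrees are raised by $ie$. So for every $\varepsilon > 0$ it has a flag with all degrees at least $-n\varepsilon$. Consequently, no exterior power of $A^{\le n}$ has a nonzero homogeneous element of negative degree. This gives the first half of \eqref{claim}.

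Suppose that $h_1 \upto h_j \in A_0$ are linearly independent over $R_0$ but not over $R$, with $j$ minimal. There is a relation $\sum c_ih_i = 0$ whose coefficients are nonzero, homogeneous of the same positive degree, and without a common factor. Let $p$ divide $c_1$. Then $h_2 \upto h_j$ are linearly dependent modulo $pA_p$. So $p^{-1}h_2 \wedge \cdots \wedge h_j$ is a nonzero element of negative degree of $\bigwedge^{j-1}A^{\le n}$ for large $n$, a contradiction.

(b) Here $A$ is also graded by the degree in $T_1,T_2$. Let $G$ be a prime element of $A$ which is homogeneous for both gradings, of degree $n \ge 1$ in $T_1,T_2$. It is an element of $\Sym^n(N^*)$, of some degree $g$, and its degree in $A$ is $g + ne$. We claim that $g \ge -na$.

For $n = 1$ this follows from $N^* \cong N \otimes \bigwedge^2 N^*$. For $n \ge 2$, the binary form $G$ is irreducible over a field of characteristic zero. So its discriminant is a nonzero element of degree $(2n-2)g$ of the lattice $(\bigwedge^2 N^*)^{\otimes n(n-1)}$. This lattice has degree $-2an(n-1)$, and the claim follows.

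Thus $G$ has positive degree in $A$. By factoring bihomogeneous elements, we see that $A$ has no nonzero elements of negative degree and that $A_0 = R_0$. This proves \eqref{claim}.
\end{proof}

We call $R$ {\em closed} if every problem over $R$ that has a solution over an admissible extension has one over $R$. Every graded factorial ring has a closed admissible extension. To see this, note that there are only countably many problems over a given ring. Form an ascending sequence of admissible extensions by treating, in a diagonal order, all problems over all members of the sequence, and solving each one if an admissible extension does so. A problem over the union involves finitely many data and so comes from some member. Hence the union is closed.

\begin{prop} \label{free}
Let $R$ be a closed graded factorial ring.
\begin{enumerate}
\item If $f,g \in R$ are coprime nonzero homogeneous elements, then $R_e \subseteq (f,g)$ for all $e \ge \deg f + \deg g$.
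\item Every lattice over $R$ is free. In particular, the kernel of a homogeneous matrix over $R$ is a graded free module of finite rank.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{adjoin}(a), we have:
\begin{equation} \label{approx}
\text{every problem with $N$ of rank one and $e \ge \deg N$ has a solution.}
\end{equation}

(a) Given $h \in R_e$, apply \eqref{approx} to $N = R$, with $u_p = h/fg$ for $p \mid f$ and $u_p = 0$ otherwise. If $v$ is a solution, then $fv$ and $h/f - gv$ lie in every $O_p$, hence in $R$. So $h = f(h/f - gv) + g(fv) \in (f,g)$.

(b) We use induction on the rank $r$ of the lattice $N$. Let $r \ge 2$ and $\deg N = ra$.

Assume first that $N$ has a nonzero homogeneous element of degree at most $a$. Then it has a primitive one, say $v$. The quotient of $N$ by the line through $v$ is free. Let $e_2 \upto e_r$ be a basis of it, where $e_r$ has the largest degree. Then $\deg e_r \ge a \ge \deg v$. We can lift $e_r$ to each $N_p$, using the same lift for almost all $p$, and two lifts differ by an element of $Fv$. By \eqref{approx}, $e_r$ lifts to a homogeneous element of $N$. So $N$ is the direct sum of a lattice of rank one and the preimage of the span of $e_2 \upto e_{r-1}$. Both summands are free by induction.

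Assume now that all nonzero homogeneous elements of $N$ have degree greater than $a$. We show that for every $\varepsilon > 0$ there is a flag with all degrees at most $a + \varepsilon$. Lemma~\ref{adjoin}(a) then provides a nonzero element of degree $a$, which is a contradiction.

Let $r = 2$. For every rational $\varepsilon > 0$, Lemma~\ref{adjoin}(b) gives a primitive element whose degree $d$ satisfies $a < d \le a + \varepsilon$. It defines a flag with degrees $d$ and $2a - d$.

Let $r \ge 3$. Take any quotient lattice of $N$ of rank one, and write its degree as $a - \eta$. The kernel is free, with a basis $e_1 \upto e_{r-1}$ of degrees $d_i > a$. Since $\sum (d_i - a) = \eta$, we have $\eta > 0$, and $N$ has a flag with all degrees at most $a + \eta$. The quotient of $N$ by the span of $e_1 \upto e_{r-2}$ has rank two and degree greater than $2a - \eta$. It is free by induction, so it has a quotient of rank one and degree greater than $a - \eta/2$. Repeating this step makes $\eta$ as small as we like.
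\end{proof}

Proposition~\ref{free} concerns homogeneous matrices only. The next lemma allows us to pass to arbitrary ones.

\begin{lemma} \label{bounded}
Let $\Lambda$ be a $\QQ_{\ge 0}$-graded ring with $\Lambda_e = 0$ for all $e \ge D$. If the kernels of all homogeneous matrices over $\Lambda$ are finitely generated, then $\Lambda$ is coherent.
\end{lemma}

\begin{proof}
Let $c_1 \upto c_m \in \Lambda$. Choose $n$ such that the degrees of their homogeneous components lie in $\frac1n\ZZ$. Let $s$ be a variable of degree $-1/n$, and let $c_i(s) \in \Lambda[s]$ be homogeneous of degree zero with $c_i(1) = c_i$. For large $l$, the rings $\Lambda[s]$ and $\Lambda[s]/(s^l)$ agree in all degrees $\ge -D-1$.

Let $Z$ be the module of relations among the $c_i(s)$ over $\Lambda[s]/(s^l)$. By hypothesis, $Z$ is generated over $\Lambda$ by finitely many homogeneous elements. Those generators which have degree at least $-D-1$ are relations over $\Lambda[s]$. Setting $s = 1$, we obtain from them finitely many relations among the $c_i$.

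These generate all relations. Indeed, every relation is a sum of relations $z$ whose components have degrees in a single coset of $\frac1n\ZZ$. Such a $z$ equals $z(1)$ for a homogeneous relation $z(s)$ among the $c_i(s)$, of degree between $-1$ and $0$. Write $z(s)$ as a homogeneous $\Lambda$-linear combination of the generators of $Z$. The coefficients have degree less than $D$, so only generators of degree at least $-D-1$ occur.
\end{proof}

\begin{theorem} \label{UFD}
There is a coherent factorial local ring $A$ with
\[
\dim A = \wdim A = 2
\]
and there are elements $a_1,a_2,\ldots \in A$ such that, for every $s$ and every weight sequence $\w$, the sequence $a_1^{w_1} \upto a_s^{w_s}$ is weighted independent with respect to $\w$. In particular, $\dimv A = \infty$.
\end{theorem}

\begin{proof}
Let $R$ be a closed admissible extension of the polynomial ring $\QQ[a_1,a_2,\ldots]$, where $\deg a_i = 1$. Let $\m = \bigoplus_{e > 0} R_e$ and $A = R_\m$. This is a factorial local ring.

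By admissibility, the $a_i$ are algebraically independent over $R_0$. Let $f \in R[x_1 \upto x_s]$ vanish at $a_1^{w_1} \upto a_s^{w_s}$. Take the homogeneous component of this equation whose degree is the weighted degree of $\ini_\w(f)$. It shows that the coefficients of $\ini_\w(f)$ lie in $\m$. After clearing denominators, this proves the assertion on independence. By \cite[Corollary 9]{KY}, it implies $\dimv A = \infty$.

Next we show that $\dim A = 2$. Let $Q \subsetneq \m$ be a prime of $R$. If $Q$ contains no nonzero homogeneous element, then $R_Q$ is a localization of $F$. As $F$ is integral over the Laurent polynomial ring $F_0[a_1,a_1^{-1}]$, the height of $Q$ is at most one. Otherwise $Q$ contains some $p$, and we claim that $Q = (p)$. If not, $Q$ contains an element $c = c' - c''$, where $c'$ is homogeneous and not divisible by $p$, and all components of $c''$ have degree greater than $\deg c'$. For large $n$, all components of $c''^n$ have degree greater than $n\deg c' + \deg p$. So $c''^n \in (p) + c'^n\m$ by Proposition~\ref{free}(a). Since $c$ divides $c'^n - c''^n$, we get $c' \in Q$. Then $Q = \m$ by Proposition~\ref{free}(a), a contradiction. Thus all nonmaximal primes of $A$ have height at most one. As $a_1,a_2$ are coprime, $\dim A = 2$.

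To prove coherence, let $J$ be a nonzero finitely generated ideal of $A$. Dividing by a greatest common divisor, we may assume that $J$ lies in no prime of height one. Then $J$ contains $a_1^n$ and $a_2^n$ for some $n$. By Proposition~\ref{free}(a), the graded ring $\Lambda = R/(a_1^n,a_2^n)$ vanishes in degrees $\ge 2n$. So it is local and equals $A/(a_1^n,a_2^n)$. It is coherent by Proposition~\ref{free}(b) and Lemma~\ref{bounded}. Hence $J/(a_1^n,a_2^n)$ is finitely presented over $\Lambda$, and therefore over $A$. It follows that $J$ is finitely presented.

Finally, $\m$ is a directed union of finitely generated homogeneous ideals. These have projective dimension at most one by Proposition~\ref{free}(b). So the residue field of $A$ has flat dimension at most two. Since $a_1,a_2$ is a regular sequence, $\wdim A = 2$.
\end{proof}

\begin{remark*}
The dimensions of this example are as small as possible. A coherent local ring of finite weak dimension and Krull dimension at most one has weak dimension at most one, so it is a valuation ring. The ring $A$ is countable, so its global dimension is at most three \cite{Jensen}. Coherent rings of global dimension two are stably coherent \cite{GV}, so Theorem~\ref{main} shows that the global dimension of $A$ is exactly three.
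\end{remark*}

\section{A stably coherent ring of dimension one}

It remains to see that stable coherence alone does not bound the lengths of weighted independent sequences by the Krull dimension.

Let $k$ be a countable field. Let $\nu$ be the valuation of $k(x,y)$ given by the order of a polynomial at the origin; its residue field is $k(y/x)$. We consider two-dimensional Cohen--Macaulay local rings $(R,\m)$ with $k[x,y] \subseteq R \subseteq k(x,y)$ which are dominated by $\nu$ and have residue field $k$.

Let $0 \ne c \in \m$. The ideal $(c) : x^\infty$ is the intersection of those primary components of $(c)$ whose radicals do not contain $x$. These radicals have height one. So by prime avoidance there is $q \in \m \cap ((c) : x^\infty)$ such that $x,q$ is a system of parameters. Given $m \ge 1$, choose $l$ and $n \ge m$ such that
\[
z = q^l/x^m \quad\text{and}\quad u = x^n/z
\]
have positive value. Let $R'$ be the localization of $R[z,u]$ at $(\m,z,u)$. The pairs $x^m,q^l$ in $R$ and $x^n,z$ in $R[z]$ are regular sequences. Hence
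\[
R[z,u] = R[Z,U]/(g_1,g_2), \qquad g_1 = x^mZ - q^l, \quad g_2 = ZU - x^n.
\]
So $R'$ is a ring of the same kind as $R$. In $R'$, the element $c$ divides a power of $x$, and $x$ divides a power of every element of $\m$.

Let $T$ be a finite set of variables. We call a finitely generated $R[T]$-module {\em good} if it has no nonzero element annihilated by $\m$.

\begin{lemma} \label{good}
Let $M$ be a finitely generated $R[T]$-module.
\begin{enumerate}
\item If $M$ is good, then $\Tor_j^R(M,R') = 0$ for $j > 0$, and $M \otimes_R R'$ is a good $R'[T]$-module.
\item If $m$ is large enough, then $M \otimes_R R'$ is good in any case.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No associated prime of $M$ contains both $x$ and $q$. So $g_1$ is a nonzerodivisor on $M[Z]$. The ideal $(\m,Z)$ has grade at least two on $M[Z]$, hence positive grade on $M_1 = M[Z]/g_1M[Z]$. An associated prime of $M_1$ containing $Z$ and $x$ would contain $q$, and so all of $(\m,Z)$. Therefore $g_2$ is a nonzerodivisor on $M_1[U]$, and $(\m,Z,U)$ has positive grade on $M_1[U]/g_2M_1[U]$. The first of these facts shows that the Koszul complex of $g_1,g_2$ stays acyclic after tensoring with $M$, and the second gives goodness.

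(b) Let $H \subseteq M$ consist of the elements annihilated by a power of $\m$, and let $x^mH = 0$. The module $M/H$ is good. By (a), $M \otimes_R R'$ is an extension of a good module by $H \otimes_R R'$. The latter is a localization of $(H/q^lH) \otimes_\ZZ \ZZ[Z,U]/(ZU)$, on which $Z + U$ is a nonzerodivisor. So it is good as well.
\end{proof}

\begin{theorem} \label{dimone}
There is a stably coherent local domain $A \subseteq k(x,y)$ of Krull dimension one in which $x^{w_1},y^{w_2}$ is weighted independent with respect to $\w$, for every weight sequence $\w$.
\end{theorem}

\begin{proof}
Start with $R_0 = k[x,y]_{(x,y)}$ and form $R_{i+1} = R_i'$ as above. At each step we treat one nonzero nonunit $c$ and one matrix over a polynomial ring, choosing $m$ so large that the cokernel of the matrix becomes good. All rings are countable. So we can arrange that every nonzero nonunit of every $R_i$, and every matrix over every $R_i[T]$, is treated at some later step. Put $A = \bigcup_i R_i$.

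Every nonzero nonunit of $A$ divides a power of $x$ and has a power divisible by $x$. Hence $A$ is a local domain of dimension one.

A matrix over $A[T]$ is defined over some $R_i[T]$, and we may assume that its cokernel is good there. Extend the matrix to a resolution of the cokernel by finitely generated free $R_i[T]$-modules. By Lemma~\ref{good}(a), this resolution stays exact over every later $R_j[T]$, and so over $A[T]$. Thus the kernel of the matrix over $A[T]$ is finitely generated, and $A$ is stably coherent.

Let $f \in A[x_1,x_2]$ vanish at $x^{w_1},y^{w_2}$, and let $e$ be the weighted degree of $\ini_\w(f)$. Divide the equation by $x^e$ and pass to the residue field of $\nu$. The ring $A$ is dominated by $\nu$ and has residue field $k$, while $y/x$ is transcendental over $k$. So all coefficients of $\ini_\w(f)$ are nonunits.
\end{proof}

A one-dimensional domain with Pr\"ufer integral closure has valuative dimension one, whereas $\dimv A \ge 2$ by \cite[Corollary 9]{KY}. Hence the question of Vasconcelos answered in \cite{TVN2} has a negative answer even for stably coherent domains.

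\end{document}
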